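# Strong mixing of the residual bootstrap, with applications to degenerate $U$- and $V$-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An autoregression driven by resampled residuals has discrete innovations, and no mixing property has been available for it. We prove that it is geometrically strongly mixing for almost every smooth monotone regression function of order one. The exceptional set of functions depends neither on the innovation law nor on a finite-dimensional parameter. Moreover, the stationary law of the bootstrap process has a density, which converges in $L_1$ to the true one. As a consequence, the unsmoothed residual bootstrap is consistent for degenerate $U$- and $V$-statistics of $L_2$-type whose kernels are merely measurable in the state variable. No contraction is needed if the true innovations have a positive density.

## 1. Introduction

Critical values for tests of degenerate $U$- or $V$-type usually have to be simulated. In the autoregressive model
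$$X_t=g(X_{t-1})+\varepsilon_t \tag{1.1}$$
the obvious method is to rerun the recursion with innovations drawn from the centered residuals. Given its starting point, the resulting chain has only finitely many possible positions at each time, so the standard proofs of mixing do not apply. Leucht [21] gives precisely this example as her reason for replacing mixing by $\tau$-dependence. In return, her kernels have to be locally Lipschitz, and her dependence condition is verified by assuming that $g$ is a contraction.

This leaves open whether the bootstrap process is in fact mixing. The classical counterexamples suggest that it is not. Our first main result shows that, among monotone regression functions, they are exceptional. For almost every such $g$, the process (1.1) is geometrically strongly mixing near every innovation law with sufficiently small atoms, subject to a moment bound and a mild ergodicity condition. The constants are locally uniform with respect to weak convergence of the innovation law. Hence they apply to the bootstrap process, whatever the values of the residuals. Our second main result deduces bootstrap consistency for degenerate $U$- and $V$-statistics without any continuity in the state variable.

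The proof rests on a smoothing property of two consecutive steps. Convolution with a discrete law does not damp all high frequencies. We show that two such convolutions do, provided that a typical nonlinear map acts between them. At a given frequency, the fine structure of $g$ acts like a family of independent random phases. A moment computation reduces their effect to the self-intersections of a random walk. These are rare because the graph of a typical function has few points whose coordinates both lie in a small sumset. This last property concerns $g$ alone, which is why a single null set serves for all innovation laws.

Section 2 reviews earlier work and contains the mixing theorem. The bootstrap is treated in Section 3, and two applications follow in Section 4. The proofs are collected in Section 5.

## 2. Strong mixing under discrete innovations

### 2.1. Survey of literature

Andrews [1] proved that the linear autoregression with Bernoulli innovations and coefficient in $(0,1/2]$ is not strongly mixing. Examples of this kind motivated the weaker dependence notions of Bickel and Bühlmann [2], Doukhan and Louhichi [13] and Dedecker and Prieur [8], which test against regular functions only. Their use for bootstrap processes is developed in [14, 23].

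Another remedy is to change the algorithm. Franke, Kreiss, Mammen and Neumann [17] obtain absolute regularity of the bootstrap process and convergence of its stationary density when the innovations are drawn from a density estimate; see also Wu and Politis [25]. For degenerate statistics, model-based resampling is justified for locally Lipschitz kernels in [21] and for continuous positive semidefinite kernels in [22]. A block bootstrap for Hilbert space valued data is studied in [10].

In analytic terms, our question concerns a spectral gap for an average of finitely many diffeomorphisms. On the line, gaps of this kind were obtained for suitable Möbius maps with algebraic coefficients by Bourgain and Yehudayoff [5]; see also [4, 6]. DeWitt and Dolgopyat [11] and DeWitt, Dolgopyat and Zhang [12] obtain gaps in higher dimension from the expansion of covectors. None of these results covers the maps $x\mapsto g(x)+e$ with arbitrary shifts $e$. Peres, Simon and Solomyak [24] prove absolute continuity when a fresh random error is inserted at each iteration, whereas our function $g$ is fixed once and for all.

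Several ideas in our proof have precedents. Bilu and Linial [3] showed that random signs produce a spectral gap if small subgraphs are sparse. We combine this principle with the moment method of Füredi and Komlós [18] and with norm estimates of Cotlar–Stein type. Lemma 5.1 is a random counterpart of the relation between convexity and sumsets [15]. The subsampling in Lemma 5.2 is in the spirit of Croot and Sisask [7]. The final perturbation argument resembles that of Keller and Liverani [20].

### 2.2. Main results

For a stationary sequence $(X_t)_t$, let $\alpha(k)$ be the supremum of $|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|$ over $A\in\sigma(X_t,\,t\le0)$ and $A'\in\sigma(X_t,\,t\ge k)$. We start from a parametric family of regression functions, which may consist of one function only.

**(A1)** The set $\Theta\subset\mathbb R^p$ is compact, and the functions $g^0_\theta\in C^2(\mathbb R)$, $\theta\in\Theta$, satisfy the following conditions.

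1. They are all increasing or all decreasing, and $2c\le|(g^0_\theta)'|\le C_0$ and $|(g_\theta^0)''|\le C_0$ for constants $c>0$ and $C_0<\infty$.
2. $|g^0_\theta(x)|\le L|x|+C_0$ for some $L<1$.
3. The map $\theta\mapsto g^0_\theta(x)$ is Lipschitz continuous, uniformly for $x$ in bounded sets.

We give a meaning to "almost every" in the spirit of prevalence [19]. Fix an integer $s\ge2$ and a smooth function $\psi$ that equals $1$ on $[0,1]$ and is supported in $(-1/2,3/2)$. Let $\xi=(\xi_{jk})$ be independent and uniformly distributed on $[-1,1]$, and put
$$g_\theta(x)=g^0_\theta(x)+\delta\sum_{j\ge1}\sum_{k\in\mathbb Z}2^{-(s+1)j}\xi_{jk}\,\psi(2^jx-k). \tag{2.1}$$
The perturbation has $C^s$-norm $O(\delta)$. The number $\delta\in(0,1]$ is arbitrary, provided that every subsum of the perturbation has derivative at most $c$ in modulus. In particular, $|g_\theta'|\ge c$. Once drawn, $\xi$ is held fixed.

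Fix $\kappa\ge1$ with $L^\kappa<\sqrt c$. Let $\mathcal P_M$ be the set of laws $\nu$ with $\int|e|^\kappa\nu(de)\le M$, equipped with the weak topology. The *chain $(\theta,\nu)$* is the process (1.1) with $g=g_\theta$ and i.i.d. innovations of law $\nu$. The next assumption is imposed only at the center of a neighbourhood.

**(A2)** Either $\sup_x|g_\theta'(x)|<1$, or $\nu$ has an almost everywhere positive density.

**Theorem 2.1.** *Assume (A1). For almost every $\xi$ and every $M<\infty$ there is a $q>0$ with the following property. Suppose that $(\theta,\nu)\in\Theta\times\mathcal P_M$ satisfies (A2) and that all atoms of $\nu$ have mass at most $q$. Then there are a neighbourhood $\mathcal U$ of $(\theta,\nu)$ in $\Theta\times\mathcal P_M$ and constants $C<\infty$, $\varrho<1$ such that:*

1. *Every chain $(\theta',\nu')\in\mathcal U$ has exactly one stationary law with a Lebesgue density, denoted by $\pi_{\theta',\nu'}$.*
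2. *Under this law, $\alpha(k)\le C\varrho^k$ for all $k\ge1$.*
3. *$\|\pi_{\theta',\nu'}-\pi_{\theta,\nu}\|_{L_1}\to0$ as $(\theta',\nu')\to(\theta,\nu)$.*

**Remark 1.** Suppose that $g_\theta$ is a contraction and $N$ is large enough. Then the theorem applies to the uniform distribution on *any* $N$ distinct points of $[-1,1]$. If $\nu$ has no atoms, the neighbourhood $\mathcal U$ contains finitely supported laws.

**Remark 2.** Two features of the theorem are unavoidable.

(i) Strong mixing cannot be replaced by absolute regularity. If $\nu'$ is finitely supported, so is the law of $X_k$ given $X_0$. It is therefore singular to the stationary law, and all $\beta$-mixing coefficients equal one.

(ii) Some functions have to be excluded. Let $g(x)=ax$ with $0<|a|<1$, and let $\nu$ be finitely supported and non-degenerate. The stationary law $\mu$ has no atoms, since the finite set $F$ of its heaviest atoms would satisfy $F=aF+e$ for every $e$ in the support of $\nu$. Write $X_k=a^kX_0+Z$. Then
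$$\operatorname{cov}\big(e^{i\omega X_k},e^{i\omega a^kX_0}\big)=\mathbb E e^{i\omega Z}\,\big(1-|\widehat\mu(a^k\omega)|^2\big).$$
By almost periodicity, the first factor is close to one on a set of frequencies of positive lower density. By Wiener's theorem, the second is close to one on a set of density one. The covariance inequality for bounded complex variables gives $\alpha(k)\ge1/16$ for all $k$.

**Remark 3.** The theorem does not exhibit an explicit function $g$, and it does not cover functions with critical points. The value of $q$ produced by the proof is extremely small.

We now state the smoothing estimate behind Theorem 2.1. Define
$$\tau_eu=u(\cdot+e),\qquad A_\nu=\int\tau_e\,\nu(de),\qquad C_\theta u=u\circ g_\theta .$$
The chain $(\theta,\nu)$ has transition operator $P=C_\theta A_\nu$. For $B\in\mathbb N$, fix a smooth function $0\le\chi_B\le1$ that equals $1$ on $[-B,B]$ and vanishes outside $[-B-1,B+1]$. Let $\Pi_\Lambda$ be the orthogonal projection of $L_2(\mathbb R)$ onto the frequencies $|\omega|\ge\Lambda$.

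**Theorem 2.2.** *Assume (A1). For almost every $\xi$, every $B\in\mathbb N$ and every $\epsilon>0$ there is a $q>0$ with the following property. For each $d>0$ there is a $\Lambda<\infty$ such that*
$$\|A_\nu\chi_BC_\theta A_\nu\Pi_\Lambda\|_{L_2\to L_2}\le\epsilon$$
*for all $\theta\in\Theta$ and all laws $\nu$ on $[-B,B]$ that give mass at most $q$ to every closed interval of length $d$.*

It suffices to treat uniform laws on separated points, one frequency band at a time. A set or tuple is called *$d$-separated* if its entries are at mutual distance at least $d$. For $d$-separated $\mathbf e,\mathbf e'\in[-B,B]^N$, put
$$A_{\mathbf e}=\frac1N\sum_{i=1}^N\tau_{e_i},\qquad T=T(\theta,\mathbf e,\mathbf e')=A_{\mathbf e}\chi_BC_\theta A_{\mathbf e'}.$$
Let $\Lambda_j=2^{(s+2)j}$. For $j\ge1$, let $\Delta_j$ be the projection onto the frequencies $\Lambda_j\le|\omega|<\Lambda_{j+1}$, and let $\Delta_0=I-\Pi_{\Lambda_1}$.

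**Lemma 2.1.** *Assume (A1) and fix $B$. There are constants $C$ and $N_0$ such that, for all $N\ge N_0$ and $d>0$, almost surely*
$$\sup_{\theta,\mathbf e,\mathbf e'}\|T\Delta_j\|\le CN^{-1/240}\qquad\text{for all sufficiently large }j .$$

## 3. Consistency of the residual bootstrap

From now on, (A1) holds and $\xi$ lies outside the null set of Theorem 2.1.

**(A1\*)** The observations $X_0,\dots,X_n$ come from the chain $(\theta,\nu)$, started from $\pi_{\theta,\nu}$. The law $\nu$ is centered, has no atoms and has a finite moment of order $\kappa$. Condition (A2) holds, and $\widehat\theta_n$ is a $\Theta$-valued estimator with $\widehat\theta_n\to\theta$ in probability.

Let $\widehat\nu_n$ be the empirical law of the residuals $X_t-g_{\widehat\theta_n}(X_{t-1})$ after centering. The bootstrap process $(X^*_t)_t$ is the chain $(\widehat\theta_n,\widehat\nu_n)$, with innovations $\varepsilon_t^*$. Conditional expectation given the data is denoted by $\mathbb E^*$.

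**Theorem 3.1.** *Under (A1\*) there are constants $C<\infty$ and $\varrho<1$ such that, with probability tending to one, the bootstrap process has a unique stationary density $\widehat\pi_n$, and its conditional mixing coefficients satisfy $\alpha^*(k)\le C\varrho^k$ for all $k$. Moreover, $\|\widehat\pi_n-\pi_{\theta,\nu}\|_{L_1}\to0$ in probability.*

We take $X_0^*$ to have density $\widehat\pi_n$. Alternatively, one may start from a fixed bounded density with compact support and discard $b_n\to\infty$ values. By (5.3) below, this changes the law of the bootstrap sample by $O(\varrho^{b_n})$ in total variation.

**(A2\*)** The operator $\Gamma$ is bounded and self-adjoint on a real separable Hilbert space $\mathcal H$. The map $\Phi:\mathbb R\times\mathbb R\times\Theta\to\mathcal H$ is Borel measurable in its first argument and continuous in the other two jointly. It satisfies $\mathbb E\Phi(X_0,\varepsilon_1,\theta)=0$ and
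$$\|\Phi(x,e,\theta')\|\le C(1+|x|+|e|)^\gamma\qquad\text{for some }0<\gamma<\kappa/2 .$$

With $Y_t=\Phi(X_{t-1},\varepsilon_t,\theta)$, consider the degenerate statistics
$$nV_n=\frac1n\sum_{j,k=1}^n\langle Y_j,\Gamma Y_k\rangle,\qquad nU_n=\frac1n\sum_{j\ne k}\langle Y_j,\Gamma Y_k\rangle .$$
Their bootstrap counterparts $V_n^*$ and $U_n^*$ are formed from
$$Y_t^*=\Phi(X^*_{t-1},\varepsilon^*_t,\widehat\theta_n)-\mathbb E^*\Phi(X^*_0,\varepsilon^*_1,\widehat\theta_n).$$

**Theorem 3.2.** *Assume (A1\*) and (A2\*). Let $G$ be a centered Gaussian element of $\mathcal H$ with covariance operator $\sum_{k\in\mathbb Z}\mathbb E[Y_0\otimes Y_k]$. Then*
$$nV_n\xrightarrow{d}\langle G,\Gamma G\rangle,\qquad nU_n\xrightarrow{d}\langle G,\Gamma G\rangle-\mathbb E\langle Y_1,\Gamma Y_1\rangle .$$
*The conditional laws of $nV_n^*$ and $nU_n^*$ converge to the same limits in probability. If $\operatorname{var}\langle G,\Gamma G\rangle>0$, then*
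$$\sup_x\big|\mathbb P(nU_n^*\le x\mid X_0,\dots,X_n)-\mathbb P(nU_n\le x)\big|\xrightarrow{P}0,$$
*and the same holds for $V_n$.*

## 4. $L_2$-type procedures with measurable kernels

In both examples we assume (A1\*) and a non-degenerate limit law.

### 4.1. Confidence sets for the marginal distribution

Let $Q$ be a Borel probability measure on $\mathbb R^m$, and let $\varphi:\mathbb R\times\mathbb R^m\to\mathbb R$ be bounded and Borel measurable. Consider
$$S_n=n\int\Big(\frac1n\sum_{t=1}^n\varphi(X_{t-1},z)-\mathbb E\varphi(X_0,z)\Big)^2Q(dz).$$
Theorem 3.2 applies with $\mathcal H=L_2(Q)$ and $\Gamma=I$. The bootstrap quantiles of $S_n$ therefore yield asymptotically exact confidence balls for the function $z\mapsto\mathbb E\varphi(X_0,z)$. For instance, $\varphi(\cdot,z)$ may range over the indicators of arbitrary Borel cells.

### 4.2. A model-specification test

To test the simple hypothesis that the regression function is $g_\theta$, take $\Theta=\{\theta\}$. Following [16, 21], use
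$$T_n=\frac1n\sum_{j\ne k}\big(X_j-g_\theta(X_{j-1})\big)\big(X_k-g_\theta(X_{k-1})\big)K(X_{j-1},X_{k-1}).$$
Suppose that $K(x,x')=\langle\varphi(x),\Gamma\varphi(x')\rangle$ for a bounded Borel map $\varphi$ into $\mathcal H$, and that $\kappa>2$. Then (A2\*) holds with $\Phi(x,e,\theta)=e\varphi(x)$. The bootstrap variables are automatically centered, and the bootstrap test has asymptotically the prescribed level.

Here $K$ may be discontinuous everywhere. If $\nu$ has a positive density, $|g_\theta'|$ may exceed one. The result in [21], on the other hand, covers every contraction $g$ when the weight kernel is Lipschitz continuous, so neither statement contains the other.

## 5. Proofs

The letter $C$ denotes a constant whose value may change from line to line.

### 5.1. Proofs of the main theorems

**Proof of Theorem 2.2.** Discard the null sets of Lemma 2.1 for all $B$, all $N$ and all rational $d$.

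The operators $T$ and $T^*$ are bounded on the Sobolev space $W^{1,2}(\mathbb R)$, uniformly in $N$, $\theta$, $\mathbf e$ and $\mathbf e'$. This follows from $C_\theta^*v=(v/|g_\theta'|)\circ g_\theta^{-1}$ and the bounds on $g'_\theta$ and $g''_\theta$. Hence $\|\Delta_iT\Delta_j\|\le C2^{-|i-j|}$. Taking the geometric mean with the bound of Lemma 2.1 gives
$$\|\Delta_iT\Delta_j\|\le CN^{-1/480}2^{-|i-j|/2}\qquad(i\ge0,\ j\ge j_0),$$
where $j_0$ depends on $B$, $N$, $d$ and $\xi$. By Schur's test, $\|T\Pi_{\Lambda_{j_0}}\|\le CN^{-1/480}$. Choose $N$ such that this is at most $\epsilon$, and put $q=1/(2N)$.

Let $\nu$ be as in the theorem, with quantile function $F^{-1}$. For $0<t<1$, set $e_i(t)=F^{-1}((i-1+t)/N)$. Since $\nu([e_i(t),e_{i+1}(t)])\ge1/N>q$, the tuple $\mathbf e(t)$ is $d$-separated. Moreover, $A_\nu=\int_0^1A_{\mathbf e(t)}\,dt$. Thus $A_\nu\chi_BC_\theta A_\nu$ is an average of operators of the form $T$, and the assertion follows. ∎

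**Proof of Theorem 2.1.** *Step 1: a weighted space.* Choose $\kappa_0<\kappa$ with $\lambda:=L^{\kappa_0}/\sqrt c<1$. Assumption (A1) implies $c<L$, so $\kappa_0>1/2$. Hence $w(x)=(1+|x|)^{-2\kappa_0}$ is integrable. Let $H=L_2(w\,dx)$, with complex scalars. Under the pairing $\int uv\,dx$, its dual is $H^*=L_2(w^{-1}dx)\subset L_1$.

On $H$ we have $\|\tau_e\|\le(1+|e|)^{\kappa_0}$ and $\|C_\theta\|\le C$. Let $F_k(x)$ be the state after $k$ steps from $x$, for given innovations. Then $|F_k'|\ge c^k$ and
$$1+|F_k(x)|\le L^k(1+|x|)+Z,\qquad Z=1+\sum_{i\le k}(C+|\varepsilon_i|).$$
A change of variables and Minkowski's inequality give
$$\|\mathbf 1_{\{|x|\ge B\}}P^k\|_{H\to H}\le c^{-k/2}\,\mathbb E\Big(L^k+\frac Z{1+B}\Big)^{\kappa_0}\le2\lambda^k \tag{5.1}$$
for all $B\ge B(k)$, uniformly on $\Theta\times\mathcal P_M$.

Both $P$ and $P^*$ depend continuously on $(\theta,\nu)$ in the strong operator topology. For $A_\nu$ and its adjoint, this follows from the strong continuity of translations and the uniform integrability of $(1+|e|)^{\kappa_0}$ over $\mathcal P_M$. For $C_\theta$ and its adjoint, it suffices to test on continuous functions with compact support. Here we use that $\theta'\to\theta$ implies locally uniform convergence of $g_{\theta'}$ and, by the bound on second derivatives, of $g'_{\theta'}$.

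*Step 2: contraction modulo a compact operator.* Write
$$P^{k+1}=C_\theta A_\nu(1-\chi_B)P^k+C_\theta\,(A_\nu\chi_BC_\theta A_\nu)\,P^{k-1}.$$
The following choices are uniform on $\Theta\times\mathcal P_M$.

- By (5.1), fix $k$ such that the first term has norm at most $1/8$ for all $B\ge B(k)$.
- Fix $B\ge B(k)$ so large that $\nu([-B,B])\ge1/2$, and that replacing $\nu$ within the parentheses by $\nu^B=\nu(\cdot\mid[-B,B])$ changes the second term by at most $1/8$ in norm.
- Put $D=A_{\nu^B}\chi_BC_\theta A_{\nu^B}$. Then $D=D\mathbf 1_J$ for a bounded interval $J$. The maps $\mathbf 1_J:H\to L_2$ and $L_2\hookrightarrow H$ are bounded. So we can fix $\epsilon$ such that $\|D\Pi_\Lambda\|_{L_2\to L_2}\le\epsilon$ implies $\|C_\theta D\Pi_\Lambda\mathbf 1_JP^{k-1}\|_{H\to H}\le1/4$.

Let $4q$ be the number that Theorem 2.2 provides for $B$ and $\epsilon$.

Now suppose that the atoms of $\nu$ have mass at most $q$. There are a $d>0$ and a neighbourhood of $\nu$ whose members give mass at most $2q$ to every closed interval of length $d$ meeting $[-B,B]$. Otherwise, compactness and the portmanteau theorem would produce an atom of $\nu$ of mass at least $2q$. On this neighbourhood Theorem 2.2 applies with a single $\Lambda$, and
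$$P^{k+1}=C_\theta D(I-\Pi_\Lambda)\mathbf 1_JP^{k-1}+(\text{an operator of norm at most }1/2). \tag{5.2}$$
The operator $(I-\Pi_\Lambda)\mathbf 1_J:H\to L_2$ is Hilbert–Schmidt.

Let $(\theta_n,\nu_n)\to(\theta,\nu)$, with transition operators $P_n$, and let $u_n\to0$ weakly in $H$. Since the adjoints converge strongly, $P_n^iu_n\to0$ weakly for each $i$. Repeated use of (5.2) therefore yields
$$\limsup_n\|P_n^{i(k+1)}u_n\|\le2^{-i}\limsup_n\|u_n\|\qquad(i\ge1).$$

*Step 3: a gap at $(\theta,\nu)$.* The subspace $H_0^*=\{v\in H^*:\int v=0\}$ is invariant under $P^*$. By (5.2), every spectral value $z$ of $P^*|_{H_0^*}$ with $|z|\ge1$ is an eigenvalue. Let $v\ne0$ be a corresponding eigenvector.

Suppose first that $g_\theta$ is a contraction, and let $u$ be bounded and Lipschitz continuous. Then
$$z^t\int uv=\int\big(P^tu(x)-P^tu(0)\big)v(x)\,dx\longrightarrow0\qquad(t\to\infty).$$
Hence $\int uv=0$ for all such $u$, which is impossible.

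Suppose instead that $\nu$ has a positive density. Since $\int v=0$, the function $v$ does not have constant argument. Positivity of the transition density gives $\|P^*v\|_{L_1}<\|v\|_{L_1}$, again a contradiction.

Thus $P^*|_{H_0^*}$ has spectral radius less than one.

*Step 4: uniformity.* For an operator $R$ on $H$ that preserves constants, let $[R]$ be the supremum over $\|u\|\le1$ of the distance from $Ru$ to the constants. By duality, $[R]$ is the norm of $R^*|_{H_0^*}$. Fix $m=i(k+1)$ with $i\ge3$ and $[P^m]\le1/8$.

Let $\|u_n\|\le1$. Along a subsequence, $u_n\to u$ weakly, where $\|u\|\le1$ and $\limsup\|u_n-u\|\le1$. We have $P_n^mu\to P^mu$, and Step 2 applies to $u_n-u$. It follows that $\limsup[P_n^m]\le1/4$.

Consequently, on a neighbourhood $\mathcal U$ of $(\theta,\nu)$, the transition operators $\widetilde P$ satisfy $[\widetilde P^m]\le1/2$. Hence $[\widetilde P^t]\le C\varrho^t$ for all $t$, with uniform constants.

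If $v\in H^*$ is a probability density, then $\widetilde P^*v-v\in H_0^*$. Thus $\widetilde P^{*t}v$ converges to a stationary density $\widetilde\pi$, which does not depend on $v$, and
$$\|\widetilde P^{*t}v-\widetilde\pi\|_{H^*}\le C\varrho^t\|v\|_{H^*},\qquad\|\widetilde\pi\|_{H^*}\le C. \tag{5.3}$$
Approximation in $L_1$ shows that $\widetilde P^{*t}v\to\widetilde\pi$ in $L_1$ for every probability density $v$. This proves assertion 1. Assertion 3 follows from (5.3) with $v=\pi_{\theta,\nu}$ and the strong continuity of the adjoints.

Finally, let $0\le f,f'\le1$ be Borel functions, and put $v=(f-\int f\widetilde\pi)\widetilde\pi\in H_0^*$. Then
$$|\operatorname{cov}(f(X_0),f'(X_t))|=\Big|\int f'\,\widetilde P^{*t}v\Big|\le C\varrho^t .$$
Take $f(X_0)=\mathbb P(A\mid X_0)$ and $f'(X_t)=\mathbb P(A'\mid X_t)$ for a past event $A$ and a future event $A'$. By the Markov property, assertion 2 follows. ∎

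**Proof of Theorem 3.1.** The inequality $|X_t|\le L|X_{t-1}|+C+|\varepsilon_t|$, together with (5.3) and Fatou's lemma, shows that the stationary moments of order $\kappa$ are bounded on $\mathcal U$.

The function $\sup_{|\theta'-\theta|\le r}|g_{\theta'}(x)-g_\theta(x)|^\kappa$ is at most $C(1+|x|)^\kappa$ and tends to zero as $r\to0$. By dominated convergence and Markov's inequality,
$$\frac1n\sum_{t=1}^n\big|g_{\widehat\theta_n}(X_{t-1})-g_\theta(X_{t-1})\big|^\kappa\xrightarrow{P}0 .$$
Now apply the law of large numbers to $(\varepsilon_t)_t$. It shows that the centering constant vanishes asymptotically, that $\widehat\nu_n\to\nu$ weakly, and that the $\kappa$-th moments converge, all in probability. The assertion follows from Theorem 2.1 with $M=\int|e|^\kappa\nu(de)+1$. ∎

**Proof of Theorem 3.2.** By the subsequence principle, it suffices to treat a deterministic sequence $(\theta_n,\nu_n)\to(\theta,\nu)$ in $\mathcal U$. The constant sequence covers the original statistics. Let $X_t^{(n)}$ be the stationary chains, and let $Y_t^{(n)}$ be the corresponding centered values of $\Phi$. These are geometrically strongly mixing, uniformly in $n$, and bounded in $L_{\kappa/\gamma}$. Fix $r$ with $2<r<\kappa/\gamma$.

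Couple the initial values and the innovations so that they converge almost surely. Then $X_t^{(n)}\to X_t$ almost surely. The map $x\mapsto\Phi(x,\cdot,\cdot)$ is Borel measurable with values in the Polish space $C(\mathbb R\times\Theta,\mathcal H)$. By Lusin's theorem, it is continuous on a compact set $F$ with $\mathbb P(X_0\notin F)$ as small as we please. Assertion 3 of Theorem 2.1 gives $\mathbb P(X^{(n)}_t\notin F)\to\mathbb P(X_0\notin F)$. Therefore $Y_t^{(n)}\to Y_t$ in probability, and hence in $L_r$.

Given $\eta>0$, choose a bounded continuous map $\Psi:\mathcal H\to\mathcal H$ with finite-dimensional range such that $\|Y_1-\Psi(Y_1)\|_r\le\eta$. We use the inequality of Dehling and Philipp [9]: for $\mathcal H$-valued variables $Y,Y'$ whose $\sigma$-fields have strong mixing coefficient $\alpha$,
$$|\mathbb E\langle Y,Y'\rangle-\langle\mathbb EY,\mathbb EY'\rangle|\le15\,\alpha^{1-2/r}\|Y\|_r\|Y'\|_r .$$
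It shows that, for large $n$, the centered and normalized sum of the variables $Y_t^{(n)}-\Psi(Y_t^{(n)})$ has second moment at most $C\eta^2$.

The variables $\Psi(Y_t^{(n)})$ are bounded. Their covariances converge and are dominated by a geometric sequence. Split their centered sum into blocks of length $\lfloor n^{1/3}\rfloor$, separated by gaps of length $\lfloor\log^2n\rfloor$. The gaps are negligible in $L_2$. The joint characteristic function of the blocks factorizes up to an error $O(n\varrho^{\log^2n})$. Lindeberg's condition holds because each block is bounded by $Cn^{1/3}$. Letting $\eta\to0$, we obtain
$$n^{-1/2}\sum_{t=1}^nY_t^{(n)}\xrightarrow{d}G .$$

The continuous mapping theorem gives the limit of the $V$-statistics. The diagonal terms $\langle Y_t^{(n)},\Gamma Y_t^{(n)}\rangle$ are uniformly integrable, so they obey the weak law of large numbers by truncation and mixing. This gives the limit of the $U$-statistics.

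Finally, $\langle G,\Gamma G\rangle$ is a weighted sum of independent $\chi_1^2$-variables. Its distribution function is continuous unless all weights vanish, and Pólya's theorem yields the uniform convergence. ∎

### 5.2. Proofs of auxiliary results

It remains to prove Lemma 2.1. Fix $B$ and write $\chi=\chi_B$. Constants may depend on $B$ and on the constants in (A1) and (2.1), but not on $N$, $d$ or $j$. The threshold in the phrase "for large $j$" may depend on $N$, $d$ and $\xi$. All probabilities refer to $\xi$ unless stated otherwise. Put $K=2s+11$.

**Lemma 5.1.** *Let $D<\infty$. Almost surely, the following holds for all sufficiently small $\rho\in\{2^{-1},2^{-2},\dots\}$. Let $\theta\in\Theta$, and let $W\subset[-D,D]$ have $r\ge p$ elements. Then there is no $\rho$-separated set of $4r$ points $x\in[-D,D]$ such that both $x$ and $g_\theta(x)$ lie within distance $\rho^K$ of $W+W$.*

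**Proof.** Put $\sigma=\rho^K$. In this proof constants may also depend on $D$. If such a configuration exists, then $r\le C/\rho$.

Round the elements of $W$ to $\sigma\mathbb Z$, and round $\theta$ to a $\sigma$-net of $\Theta$. This can be done in at most $(C/\sigma)^{r+p}\le(C/\sigma)^{2r}$ ways. For each of the $4r$ points, specify the two sums that approximate $x$ and $g_\theta(x)$. There are at most $r^{16r}\le(C/\rho)^{16r}$ possibilities. These choices determine a parameter $\theta$ and pairs $(x_i,z_i)$, $i\le4r$, such that the $x_i$ are $\rho/2$-separated and
$$|g_\theta(x_i)-z_i|\le C\sigma\qquad(i\le4r). \tag{5.4}$$

Fix one such choice. Let $2^{-j}=\rho/4$ and $k_i=\lfloor2^jx_i\rfloor$. The integers $k_i$ differ by at least two. Hence $\xi_{jk_i}$ enters $g_\theta(x_i)$ with the factor $\delta2^{-(s+1)j}$ and does not enter $g_\theta(x_{i'})$ for $i'\ne i$. Conditioning on all other coefficients shows that (5.4) has probability at most $(C\sigma\rho^{-s-1})^{4r}$.

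The union over all choices therefore has probability at most
$$(C\sigma^2\rho^{-4s-20})^r=(C\rho^2)^r .$$
Sum over $r$ and over small $\rho$, and apply the Borel–Cantelli lemma. ∎

We next discretize at level $j$. Put $\ell=2^{-j}$ and $I_k=[k\ell,(k+1)\ell)$. Fix a parity, and let $\mathcal K$ be the set of integers $k$ of this parity for which $I_k$ meets the support of $\chi$. Let $\bar g$ be obtained from $g_\theta$ by omitting all terms $\xi_{jk}$ of level $j$ and of this parity. Then
$$g_\theta=\bar g+\delta\ell^{s+1}\xi_{jk}\quad\text{on }I_k,\qquad k\in\mathcal K. \tag{5.5}$$
Put $J_k=\bar g(I_k)+[-\ell,\ell]$. For $u,v\in\mathbb Z$ and $k\in\mathcal K$, define
$$a(u,k)=\frac1N\#\{i:(I_u+e_i)\cap I_k\ne\emptyset\},\qquad b(v,k)=\frac1N\#\{i:(J_k+e_i')\cap I_v\ne\emptyset\}.$$
These matrices do not depend on $(\xi_{jk})_{k\in\mathcal K}$.

Since $c\le|\bar g'|\le C$, each index $i$ contributes to at most $C$ entries of any row or column. Hence all row and column sums are at most $C$, and each row and column has at most $CN$ nonzero entries. For large $j$, separation implies that all entries are at most $1/N$.

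**Lemma 5.2.** *Let $N$ be sufficiently large. Almost surely, for large $j$, for all $\theta,\mathbf e,\mathbf e'$ and for both parities,*
$$\|a\,\mathbf 1_S\,b^\top\|\le CN^{-1/10}\qquad\text{whenever }S\subset\mathcal K,\ |S|\le j^{400}. \tag{5.6}$$

**Proof.** *Step 1: a deletion procedure.* Put $\eta=N^{-1/5}$. Start with $S$ and with the finite sets $U$ and $V$ of nonzero rows of $a\mathbf 1_S$ and $b\mathbf 1_S$. Perform the following deletions one at a time for as long as possible, always summing over the current sets:

- delete $u\in U$ if $\sum_{k\in S}a(u,k)\le\eta$;
- delete $v\in V$ if $\sum_{k\in S}b(v,k)\le\eta$;
- delete $k\in S$ with label 1 if $\sum_{u\in U}a(u,k)\le\eta$;
- delete $k\in S$ with label 2 if $\sum_{v\in V}b(v,k)\le\eta$.

Suppose that all of $S$ is deleted, and hence all of $U$ and $V$. For the original set $S$, write $a\mathbf 1_S=a_1+a_2$, where $a_2$ consists of the entries $(u,k)$ for which $k$ has label 2 and is deleted before $u$. Then $a_1$ is the sum of a matrix with row sums at most $\eta$ and a matrix with column sums at most $\eta$. Schur's test gives $\|a_1\|\le C\sqrt\eta$.

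Likewise, $b\mathbf 1_S=b_1+b_2$, where $\|b_1\|\le C\sqrt\eta$ and $b_2$ is supported on columns with label 1. Since $a_2b_2^\top=0$, we obtain (5.6).

It remains to exclude that the procedure stops at nonempty sets $S,U,V$. Suppose that it does, and identify each index $k$ with the point $k\ell$. With $\eta_1=\eta/C$, each of the following statements then holds for at least $\eta_1N$ indices $i$:

- (a) given $x\in S$, the point $x-e_i$ is within $C\ell$ of $U$;
- (b) given $x\in S$, the point $g_\theta(x)+e_i'$ is within $C\ell$ of $V$;
- (c) given $u\in U$, the point $u+e_i$ is within $C\ell$ of $S$;
- (d) given $v\in V$, the point $v-e_i'$ is within $C\ell$ of $g_\theta(S)$.

*Step 2: choice of scale.* Let $\mathcal N(\rho)$ be the largest size of a $\rho$-separated subset of $S$. Consider the scales $\rho_t=2^{-(K+1)^t}$ with $\sqrt j\le(K+1)^t\le j$. They form at least $\log j/(2\log(K+1))-2$ consecutive pairs.

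Take $N\ge(K+1)^{5000}$. If $\mathcal N(\rho_{t+1})>N^{1/5}\mathcal N(\rho_t)$ held for all these pairs, then $|S|\ge j^{500}/C$, which is false for large $j$. Hence there are scales $\rho\le2^{-\sqrt j}$ and $\sigma=\rho^{K+1}\ge\ell$ with
$$\mathcal N(\sigma)\le N^{1/5}\mathcal N,\qquad\mathcal N:=\mathcal N(\rho).$$
By (c) and the separation of $\mathbf e$, we have $\mathcal N\ge\eta_1N$ for large $j$.

Let $S'\subset S$ be a $\rho$-separated set of size $\mathcal N$. Let $U'\subset U$ and $V'\subset V$ be maximal $\sigma$-separated subsets. For fixed $i$, at most $C\mathcal N(\sigma)$ points of $U'+e_i$ lie within $C\ell$ of $S$. Counting the pairs $(u,i)$ in (c) therefore gives $\eta_1N|U'|\le CN\mathcal N(\sigma)$. The same argument applies to (d), since $g_\theta$ is Lipschitz continuous. Thus
$$|U'|+|V'|\le CN^{2/5}\mathcal N .$$

*Step 3: subsampling.* We use an auxiliary random selection with independent choices. Keep each index $i\le N$ with probability $\eta_1/200$. Keep each point of $U'$ and of $V'$ with probability $c_1N^{-2/5}$. Here the constant $c_1>0$ is so small that the expected number of points kept is at most $\mathcal N/100$.

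Let $W$ consist of the points kept, together with $e_i$ and $-e_i'$ for the indices kept. The expected size of $W$ is at most $\mathcal N/50$.

Fix $x\in S'$. By (a), there are at least $\eta_1N$ pairs $(i,u_i)$ with distinct indices $i$, with $u_i\in U'$ and with $|x-e_i-u_i|\le C\sigma$. For large $j$ the points $u_i$ are distinct too, because $\mathbf e$ is $d$-separated. The events that these pairs are kept are therefore independent. The probability that no pair is kept is at most
$$\exp\big(-c_1\eta_1^2N^{3/5}/200\big)\le\exp(-N^{1/5}/C)\le1/100$$
if $N$ is large. The same reasoning applies to $g_\theta(x)$, by (b).

By Markov's inequality, there is an outcome with $|W|\le\mathcal N/10$ for which at least $\mathcal N/2$ points $x\in S'$ have both $x$ and $g_\theta(x)$ within $C\sigma\le\rho^K$ of $W+W$. Enlarge $W$ to $r=\lfloor\mathcal N/8\rfloor$ elements. Since $\mathcal N\ge N^{4/5}/C$, this is possible and $r\ge p$ when $N$ is large. All points involved lie in a fixed bounded interval, and $\rho\le2^{-\sqrt j}$. For large $j$, this contradicts Lemma 5.1. ∎

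Choose a constant $C_1\ge1$ such that $a^\top a/C_1$ and $b^\top b/C_1$ are substochastic. Let $p_t$ denote the first matrix for odd $t$ and the second for even $t$. Put $m=j^2$ and $\zeta=N^{-1/30}$.

**Lemma 5.3.** *Let $N$ be sufficiently large, let $j$ exceed a deterministic threshold depending on $N$ and $d$, and suppose that (5.6) holds. Then, for every $k_1\in\mathcal K$,*
$$\sum\ \prod_{t=1}^{2m-1}p_t(k_t,k_{t+1})\le2\cdot9^m\zeta^{m/4},$$
*where the sum runs over all $k_2,\dots,k_{2m}$ such that no index occurs exactly once in $(k_1,\dots,k_{2m})$.*

**Proof.** Regard $(k_t)_t$ as a Markov chain with killing and transition matrices $p_t$. In this proof, probabilities refer to this chain. Put $t_0=\lceil60\log(2m)/\log N\rceil$, so that $2m\zeta^{t_0}\le\zeta^{t_0/2}$.

We first show that
$$\mathbb P(k_{t+i}=k'\mid k_t=k)\le\zeta^i\qquad(1\le i\le t_0). \tag{5.7}$$
For $i=1$, the probability is at most $C/N$. Let $i\ge2$. Each row of $p_t$ has at most $N^3$ nonzero entries if $N$ is large. Hence the set $S$ of sites reachable from $k$ in at most $t_0$ steps satisfies
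$$|S|\le N^{3(t_0+1)}\le N^6(2m)^{180}\le j^{400}.$$
We may insert $\mathbf 1_S$ between consecutive transition matrices. This produces $i-1$ factors $a\mathbf 1_Sb^\top$ or $b\mathbf 1_Sa^\top$. By (5.6), the probability is at most $C(CN^{-1/10})^{i-1}$. For large $N$, both bounds imply (5.7).

Call $t$ a *return* if $k_t$ has been visited before, and let $t'$ be the time of the latest earlier visit. The return is *short* if $t-t'\le t_0$, and *long* otherwise. A path in the sum has at least $m$ returns.

Suppose that at least $m/2$ returns are short. Their intervals $(t',t]$ cover at least $m/2$ integers. A minimal subcover splits into two families of disjoint intervals, so one disjoint family has total length at least $m/4$. There are at most $3^{2m}$ families of disjoint intervals in $\{1,\dots,2m\}$. By (5.7) and the Markov property, the chain makes all returns prescribed by a given family with probability at most $\zeta^{m/4}$.

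Otherwise, at least $m/2$ returns are long. Then at least $m/(2t_0)$ of them lie in one residue class modulo $t_0$. There are at most $2^{2m}$ possible sets of such times. Given the path up to time $t-t_0$, a long return at time $t$ has probability at most $2m\zeta^{t_0}\le\zeta^{t_0/2}$. Each prescribed set of times therefore has probability at most $\zeta^{m/4}$.

Adding the two cases proves the lemma. ∎

**Proof of Lemma 2.1.** Fix $\theta$, $\mathbf e$, $\mathbf e'$ and $j$. Split $T$ into two parts by multiplying $\chi$ with the indicators of the even and of the odd intervals $I_k$. Consider one part. Condition on all coefficients other than $(\xi_{jk})_{k\in\mathcal K}$, and let $\mathbb E'$ denote the conditional expectation. Write $C_{\bar g}u=u\circ\bar g$ and $\beta=\delta\ell^{s+1}$. By (5.5), the part under consideration equals
$$\sum_{k\in\mathcal K}A_{\mathbf e}\,\chi\mathbf 1_{I_k}C_{\bar g}\,\tau_{\beta\xi_{jk}}A_{\mathbf e'} .$$

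*The mean.* The operator $\mathbb E'\tau_{\beta\xi_{jk}}$ is the Fourier multiplier $\sin(\beta\omega)/(\beta\omega)$, which does not depend on $k$. On the range of $\Delta_j$, the conditional mean of the sum therefore has norm at most $C/(\beta\Lambda_j)\le C\ell$.

*The centered part.* It equals
$$\widetilde T=\sum_{k\in\mathcal K}A_{\mathbf e}W_kA_{\mathbf e'},\qquad W_k=\chi\mathbf 1_{I_k}C_{\bar g}\big(\tau_{\beta\xi_{jk}}-\mathbb E'\tau_{\beta\xi_{jk}}\big).$$
The operators $W_k$ are conditionally independent and centered. They satisfy $\|W_k\|\le C$ and $W_k=\mathbf 1_{I_k}W_k\mathbf 1_{J_k}$. Moreover,
$$\|\mathbf 1_{I_u}A_{\mathbf e}\mathbf 1_{I_k}\|\le a(u,k),\qquad\|\mathbf 1_{J_k}A_{\mathbf e'}\mathbf 1_{I_v}\|\le b(v,k).$$
Inserting $\sum_u\mathbf 1_{I_u}=I$ gives
$$\|\mathbf 1_{I_k}A_{\mathbf e}^*A_{\mathbf e}\mathbf 1_{I_{k'}}\|\le(a^\top a)(k,k'),\qquad\|\mathbf 1_{J_k}A_{\mathbf e'}A_{\mathbf e'}^*\mathbf 1_{J_{k'}}\|\le(b^\top b)(k,k').$$

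Expand $(\widetilde T^*\widetilde T)^m$ as a sum over $(k_1,\dots,k_{2m})$. Each term has norm at most $C^m\prod_tp_t(k_t,k_{t+1})$. A term in which some index occurs exactly once has conditional mean zero. The event (5.6) is determined by the conditioning variables, and $|\mathcal K|\le C/\ell$. On this event, Lemma 5.3 gives
$$\big\|\mathbb E'(\widetilde T^*\widetilde T)^m\big\|\le C\ell^{-1}\big(CN^{-1/120}\big)^m .$$

There is a fixed bounded interval $J$ with $\widetilde T=\widetilde T\mathbf 1_J$. The squared Hilbert–Schmidt norm of $\mathbf 1_J\Delta_j$ is at most $C\Lambda_{j+1}$. Jensen's inequality for the spectral measure of $\widetilde T^*\widetilde T$ shows that
$$\|\widetilde T\Delta_j\|^{2m}\le\|\Delta_j(\widetilde T^*\widetilde T)^m\Delta_j\|\le\operatorname{tr}\big(\Delta_j\mathbf 1_J(\widetilde T^*\widetilde T)^m\mathbf 1_J\Delta_j\big).$$
Consequently, on the event (5.6),
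$$\mathbb E'\|\widetilde T\Delta_j\|^{2m}\le C\Lambda_{j+1}\ell^{-1}\big(CN^{-1/120}\big)^m .$$
By Markov's inequality, for a suitable constant $C_2$,
$$\mathbb P\big(\text{(5.6) holds and }\|\widetilde T\Delta_j\|>C_2N^{-1/240}\big)\le C\,2^{(s+3)j}\,4^{-j^2}. \tag{5.8}$$

*Uniformity in the parameters.* The map $(\theta,\mathbf e,\mathbf e')\mapsto T\Delta_j$ is Lipschitz continuous in operator norm, with constant $C\Lambda_{j+1}$ for the maximum norm on the parameters. For the shifts, this follows from $\|\tau_eu-u\|\le|e|\,\|u'\|$ and boundedness on $W^{1,2}$. For $\theta$, integrate $u'$ along the segment from $g_\theta$ to $g_{\theta'}$. Every function on this segment has derivative at least $c$ in modulus.

The set of admissible parameters has a $\Lambda_{j+1}^{-2}$-net with at most $(C\Lambda_{j+1}^2)^{2N+p}$ elements. The bounds (5.8) are summable over these nets, over both parities and over $j$. By Lemma 5.2, condition (5.6) holds almost surely for all parameters once $j$ is large. The Borel–Cantelli lemma now gives, almost surely and for large $j$,
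$$\sup_{\theta,\mathbf e,\mathbf e'}\|T\Delta_j\|\le2C_2N^{-1/240}+C\ell+C\Lambda_{j+1}^{-1}\le CN^{-1/240}.$$
This proves Lemma 2.1. ∎
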